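\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{SHORT PROOFS FOR THE AREA OF IDEAL TRIANGLES\\ IN HILBERT GEOMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of three theorems of Colbois, Vernicos and Verovic on the Hilbert area of ideal triangles: the characterization of ellipsoids, the lower bound $\pi^3/24$ with its equality case, and the upper bound for domains with $C^2$ boundary of positive curvature. The last one, whose known proofs are the longest, follows from a pointwise comparison with the hyperbolic area of the disc circumscribed about the triangle. This comparison also gives an explicit constant, which is exact for balls.
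\end{abstract}

\section*{Introduction}

Every ideal triangle of the hyperbolic plane has area $\pi$. Barge and Ghys \cite{bg} showed that this is a rigid property.

\begin{theo}
A closed orientable surface of negative curvature has constant curvature as soon as the area of ideal triangles in its universal cover is constant.
\end{theo}

Starting from this result, Colbois, Vernicos and Verovic \cite{cvv} asked how the area of ideal triangles behaves in Hilbert geometry, and answered with three theorems. Our purpose is to prove all three more simply. We first fix the notation.

A \emph{convex domain} is a nonempty bounded open convex set $\C\subset\R^n$, with $n\geq2$. Given $p\in\C$ and $v\neq0$, let $s_+,s_->0$ be the numbers for which $p+s_+v$ and $p-s_-v$ lie on $\partial\C$. The Hilbert geometry of $\C$ is given by the Finsler norm
\[
F_\C(p,v)=\frac12\Bigl(\frac1{s_+}+\frac1{s_-}\Bigr).
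\]
Write $B_\C(p)$ for the open unit ball of $F_\C(p,\cdot)$ and $\vol$ for Lebesgue measure. For $n=2$, the \emph{Hilbert measure} is
\[
\mu_\C=h_\C\cdot\vol,\qquad\text{where}\quad h_\C(p)=\frac{\pi}{\vol B_\C(p)} .
\]
It is invariant under affine changes of coordinates.

An \emph{ideal triangle} of $\C$ is an open affine triangle $T=abc\subset\C$ with vertices on $\partial\C$. Its \emph{area} is $\mu_{\C\cap P}(T)$, where $P$ is the affine plane containing $T$. We call $T$ \emph{proper} if its three open sides also lie in $\C$. Properness is often made part of the definition, and the statements below cover both conventions. Here are the three theorems, numbered as in \cite{cvv}.

\begin{theo}\label{char}
Let $\C\subset\R^n$ be a convex domain.
\begin{enumerate}
\item The area is constant on the ideal triangles of $\C$ (or on the proper ones) exactly when $\C$ is an ellipsoid, and its value is then $\pi$.
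\item Any other $\C$ has a proper ideal triangle of area $<\pi$ and a proper ideal triangle of area $>\pi$.
\end{enumerate}
\end{theo}

\begin{theo}\label{lower}
Let $T$ be an ideal triangle of a convex domain $\C\subset\R^n$.
\begin{enumerate}
\item The area of $T$ is at least $\pi^3/24$.
\item If $n=2$ and equality holds, then $\C$ is a triangle.
\end{enumerate}
\end{theo}

\begin{theo}\label{upper}
Let $\C\subset\R^n$ be a convex domain whose boundary is a $C^2$ hypersurface with nowhere vanishing Gauss curvature. Then the areas of the ideal triangles of $\C$ are bounded by a constant depending only on $\C$.
\end{theo}

Theorem~\ref{upper} gains the most. In \cite{cvv} it is obtained by covering $T$ with a compact core and with pieces that fit into small tangent discs. This takes five lemmas and a case analysis on the sides and angles of $T$. The same authors later proved that bounded area is equivalent to Gromov hyperbolicity \cite{cvv2}. That theorem is more general, but rests on a cocompactness argument and on Benoist's work \cite{be}. We keep from \cite{cvv} and \cite{cv} the idea of comparing $\C$ with discs inside it, but we do not cut $T$. Instead we show that on all of $T$, the density $h_\C$ is at most a fixed multiple of the density of the disc \emph{circumscribed} about $T$. In that disc $T$ is an ideal hyperbolic triangle, of area $\pi$. I have not found this comparison in the literature.

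For Theorem~\ref{lower}, the authors of \cite{cvv} enclose $\C$ in a triangle, whose metric is de la Harpe's hexagonal norm \cite{dlh}, and then differentiate a sum of dilogarithmic integrals. Adeboye and Cooper \cite{ac} shortened the calculation and found an exact formula in terms of the triple ratio, by differentiation under the integral sign and a contour integral; see also \cite{w,fm}. We use the same three supporting lines. In suitable coordinates, however, the minimization reduces to the inequality between the arithmetic and harmonic means.

The original proof of Theorem~\ref{char} is already short, and we keep its idea, which is to use the two extremal ellipses of John \cite{john}. Here the gain is modest: Fatou's lemma replaces the estimates for the square domain, and a direct perturbation replaces the appeal to John's theorem.

No result of the papers just mentioned is used in the proofs.

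\section{Preliminaries}

In this section all domains are planar.

\subsection{Discs and inclusions}

The Hilbert geometry of a disc $D$ with centre $o$ and radius $r$ is the Klein model of the hyperbolic plane. Thus
\begin{equation}\label{disc}
h_D(p)=\frac{r}{\bigl(r^2-|p-o|^2\bigr)^{3/2}},
\end{equation}
and every ideal triangle of a disc, hence of an ellipse, has area $\pi$. We also need the usual monotonicity.

\begin{prop}\label{mono}
If $\C\subset\C'$ are convex domains, then $h_{\C'}\leq h_\C$ on $\C$. If $\C\neq\C'$, the inequality is strict at every point of $\C$.
\end{prop}

\begin{proof}
Enlarging the domain can only increase $s_\pm$, so $B_\C(p)\subset B_{\C'}(p)$. If $v$ points from $p$ to a point of $\C'\setminus\C$, then $s_+$ increases strictly. The two balls are then distinct nested open convex sets, so their areas differ.
\end{proof}

\subsection{Estimating the area by three affine functions}

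The next statement is de la Harpe's description of the triangle \cite{dlh}, written as an inequality. In this form it applies whatever the relative position of the three lines.

\begin{prop}\label{hex}
Let $\ell_1,\ell_2,\ell_3$ be affine functions that are positive on $\C$, and let $\Phi=\bigl(\ln(\ell_1/\ell_3),\ln(\ell_2/\ell_3)\bigr)$. Then for every $p\in\C$,
\[
h_\C(p)\geq\frac{\pi}{12}\,|\Jac\Phi(p)| ,
\]
with equality if and only if $\C$ is the triangle $\{\ell_1>0,\ \ell_2>0,\ \ell_3>0\}$.
\end{prop}

\begin{proof}
Put $\xi_i=d\ell_i(v)/\ell_i(p)$. Since $\ell_i\geq0$ at both ends of the chord through $p$ with direction $v$, we have $-1/s_+\leq\xi_i\leq1/s_-$. Hence
\begin{equation}\label{norm}
\max_{i,j}|\xi_i-\xi_j|\leq 2F_\C(p,v).
\end{equation}
As $d\Phi_p(v)=(\xi_1-\xi_3,\xi_2-\xi_3)$, the map $d\Phi_p$ sends $B_\C(p)$ into the hexagon $\{|X|<2,\ |Y|<2,\ |X-Y|<2\}$, whose area is $12$. This is the inequality.

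Equality holds exactly when the image fills the hexagon, that is, when \eqref{norm} is an equality for all $v$. This means that each end of each chord through $p$ lies on one of the lines $\ell_i=0$, or equivalently that $\C=\{\ell_1>0,\ \ell_2>0,\ \ell_3>0\}$. Being bounded, this set is then a triangle.
\end{proof}

\section{Ellipsoids and the area of their ideal triangles}

We use two classical facts, due respectively to John \cite{john} and found in Busemann's book \cite{bu}. Both are proved in the appendix.

\begin{lema}\label{contact}
A planar convex domain $\C$ admits open ellipses $\E_-\subset\C\subset\E_+$ such that each of $\partial\E_-$ and $\partial\E_+$ meets $\partial\C$ in at least three points.
\end{lema}

\begin{lema}\label{sections}
If all plane sections of a convex domain $\C$ through one of its points are ellipses, then $\C$ is an ellipsoid.
\end{lema}

\begin{proof}[Proof of Theorem~\ref{char}]
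The plane sections of an ellipsoid are ellipses, so its ideal triangles have area $\pi$. It remains to prove (ii). By Lemma~\ref{sections} we may assume that $\C$ is planar and is not an ellipse.

Let $T_\pm$ be a triangle spanned by three contact points of $\E_\pm$. It is ideal both in $\C$ and in $\E_\pm$, so Proposition~\ref{mono} gives
\[
\mu_\C(T_-)<\mu_{\E_-}(T_-)=\pi=\mu_{\E_+}(T_+)<\mu_\C(T_+).
\]
The triangle $T_-$ is proper, since its open sides lie in $\E_-$.

To make $T_+$ proper, move each of its vertices slightly counterclockwise along $\partial\C$. The old vertices lie on $\partial\E_+$, so they are extreme points of $\overline\C$. Each arc of $\partial\C$ joining two new vertices has an old vertex in its interior, and hence is not a segment. The new triangle is therefore proper. By Fatou's lemma its area still exceeds $\pi$ when the displacement is small.
\end{proof}

\section{Bounds for the area of ideal triangles}

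\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{lower}]
We work in the plane of $T=abc$, so that $n=2$.

If $T$ is not proper, one of its sides lies on a supporting line of $\C$. Choose coordinates in which this line is $y=0$ and $\C\subset\{x>0,\ y>0\}$. Proposition~\ref{hex}, applied to the functions $x,y,1$, gives $h_\C\geq\pi/(12xy)$. So $T$ has infinite area.

Now let $T$ be proper. Choose affine functions $\ell_a,\ell_b,\ell_c$, positive on $\C$ and vanishing at $a,b,c$ respectively. By properness, each is positive at the other two vertices. Parametrize $T$ by
\[
p(u,v)=\frac{\alpha u\,a+\beta v\,b+c}{\alpha u+\beta v+1}\quad(u,v>0),
\qquad \alpha=\frac{\ell_b(c)}{\ell_b(a)},\quad \beta=\frac{\ell_a(c)}{\ell_a(b)} .
\]
After multiplication by the common denominator, the values of $\ell_b,\ell_a,\ell_c$ at $p(u,v)$ are positive constant multiples of
\[
1+u,\qquad 1+v,\qquad u+tv,\qquad\text{where}\quad t=\frac{\beta\,\ell_c(b)}{\alpha\,\ell_c(a)}>0 .
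\]
Up to a translation, the map $\Phi$ associated with $(\ell_b,\ell_a,\ell_c)$ thus becomes
\[
(u,v)\longmapsto\Bigl(\ln\frac{1+u}{u+tv},\ \ln\frac{1+v}{u+tv}\Bigr).
\]
Computing its Jacobian and applying Proposition~\ref{hex}, we get
\begin{equation}\label{It}
\mu_\C(T)\geq\frac{\pi}{12}\,I(t),\qquad
I(t)=\int_0^\infty\!\!\int_0^\infty\frac{(1+t)\,du\,dv}{(1+u)(1+v)(u+tv)} .
\end{equation}
Average the integrand with the one obtained by exchanging $u$ and $v$. The inequality of arithmetic and harmonic means gives
\[
\frac12\Bigl(\frac{1+t}{u+tv}+\frac{1+t}{tu+v}\Bigr)\geq\frac{2}{u+v},
\]
so $I(t)\geq I(1)$. Integrating in $v$, and then substituting $1/u$ for $u$ on $(1,\infty)$, we find
\[
I(1)=2\int_0^\infty\frac{\ln u}{u^2-1}\,du
=4\int_0^1\frac{-\ln u}{1-u^2}\,du
=4\sum_{k\geq0}\frac1{(2k+1)^2}=\frac{\pi^2}{2}.
\]
This proves (i). If $\mu_\C(T)=\pi^3/24$, then \eqref{It} is an equality. Proposition~\ref{hex} is then an equality at some point of $T$, so $\C$ is a triangle.
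\end{proof}

The bound is attained when $\C$ is a triangle and $a,b,c$ are the midpoints of its sides, since then \eqref{It} is an equality and $t=1$.

\subsection{The upper bound}

The curvature hypothesis enters only through the following standard observation.

\begin{lema}\label{defining}
Let $\C$ be as in Theorem~\ref{upper}. There are a $C^1$ function $f\colon\R^n\to\R$ and constants $0<m\leq M$ such that $\C=\{f>0\}$ and, for all $x,y$,
\begin{equation}\label{pinch}
m|y-x|^2\ \leq\ f(x)+df_x(y-x)-f(y)\ \leq\ M|y-x|^2 .
\end{equation}
\end{lema}

\begin{proof}
Put the origin in $\C$, let $N(x)=\inf\{s>0: x\in s\,\C\}$ be the gauge of $\C$, and take $f=1-N^2$. Rays from the origin are transverse to $\partial\C$, so $N$ is $C^2$ away from $0$, and by homogeneity $N^2$ is $C^1$ everywhere. At a point of $\partial\C$,
\[
\tfrac12\,d^2(N^2)=dN\otimes dN+d^2N .
\]
Both terms are positive semidefinite. On the tangent hyperplane $\ker dN$, the second is a positive multiple of the second fundamental form, hence is definite. So the sum is positive definite. By compactness of $\partial\C$ and homogeneity, the eigenvalues of $\frac12d^2(N^2)$ lie in a fixed interval $[m,M]\subset(0,\infty)$ throughout $\R^n\setminus\{0\}$. Taylor's formula gives \eqref{pinch} when $0\notin[x,y]$, and continuity gives it in general.
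\end{proof}

Theorem~\ref{upper} now follows from a quantitative statement.

\begin{prop}\label{main}
Let $\C=\{f>0\}$ be a convex domain, where $f$ satisfies \eqref{pinch}. Then every ideal triangle of $\C$ has area at most $\pi(M/m)^2$.
\end{prop}

\begin{proof}
The restriction of $f$ to any affine plane satisfies \eqref{pinch} with the same constants, so we may assume $n=2$. Let $T=abc$ be an ideal triangle, labelled so that $[b,c]$ is a longest side. Let $D$ be its circumscribed disc, with centre $o$ and radius $\rho$. We show that $h_\C\leq(M/m)^2h_D$ on $T$.

For $x\in\overline\C$, complete the square to write
\[
q_x(y):=f(x)+\langle\nabla f(x),y-x\rangle-M|y-x|^2=M\bigl(r_x^2-|y-o_x|^2\bigr),
\]
with $r_x\geq0$. By \eqref{pinch} we have $q_x\leq f$. Hence the disc $D_x=\{q_x>0\}$, with centre $o_x$ and radius $r_x$, is contained in $\C$.

\smallskip\noindent\textbf{Step 1: $r_a\leq\rho$.}
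Since $f(a)=f(b)=0$, inequality \eqref{pinch} gives $\langle\nabla f(a),b-a\rangle>0$. Along $[a,b]$, the function $q_a$ therefore vanishes at $a$, then becomes positive, and ends with $q_a(b)\leq f(b)=0$. So the circle $\partial D_a$ passes through $a$ and through a point $b'\neq a$ of $[a,b]$. Likewise it passes through a point $c'\neq a$ of $[a,c]$. Let $\hat a$ be the angle of $T$ at $a$. The law of sines in $ab'c'$ and in $abc$ gives
\[
2r_a\sin\hat a=|b'-c'|\leq\operatorname{diam}T=|b-c|=2\rho\sin\hat a .
\]

\smallskip\noindent\textbf{Step 2: $r_p\leq(M/m)^{1/2}\rho$ for all $p\in T$.}
Since $f(a)=0$, we have $|\nabla f(a)|=2Mr_a$. By \eqref{pinch} at $x=a$, every $y$ satisfies
\[
f(y)\leq 2Mr_a|y-a|-m|y-a|^2\leq\frac{M^2r_a^2}{m}.
\]
Taking $y=o_p$ gives $Mr_p^2=q_p(o_p)\leq f(o_p)\leq M^2\rho^2/m$.

\smallskip\noindent\textbf{Step 3: $f(p)\geq m\bigl(\rho^2-|p-o|^2\bigr)$ for all $p\in T$.}
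Apply the left inequality of \eqref{pinch} with $x=p$ and $y=a,b,c$, and average using the barycentric coordinates $\lambda_y$ of $p$. The linear terms cancel, leaving
\[
f(p)\geq m\sum_y\lambda_y|y-p|^2
=m\Bigl(\sum_y\lambda_y|y-o|^2-|p-o|^2\Bigr)=m\bigl(\rho^2-|p-o|^2\bigr).
\]

\smallskip
Now let $p\in T$. Then $r_p^2-|p-o_p|^2=f(p)/M>0$, so $p\in D_p\subset\C$. Proposition~\ref{mono}, formula \eqref{disc} and Steps 2 and 3 yield
\[
h_\C(p)\leq h_{D_p}(p)=\frac{r_p}{\bigl(f(p)/M\bigr)^{3/2}}
\leq\Bigl(\frac Mm\Bigr)^{2}\frac{\rho}{\bigl(\rho^2-|p-o|^2\bigr)^{3/2}}
=\Bigl(\frac Mm\Bigr)^{2}h_D(p).
\]
Finally, $T$ is an ideal triangle of $D$, so $\mu_D(T)=\pi$.
\end{proof}

\begin{rem}
For the unit ball, $f=1-|x|^2$ gives $m=M$, and the bound is the exact value $\pi$. Proposition~\ref{main} does not require $f$ to be $C^2$, and its constant is automatically the same for all plane sections, however small. Some dependence on $\C$ is unavoidable, as an example in \cite{cvv} shows. I do not know the optimal rate of growth in $M/m$.
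\end{rem}

\appendix
\section{Two classical facts about ellipses}

\begin{proof}[Proof of Lemma~\ref{contact}]
By compactness there are an ellipse $\E_-\subset\C$ of largest area and an ellipse $\E_+\supset\C$ of smallest area. Suppose that one of them has at most two contact points. Choose affine coordinates in which it is the disc $\{q<0\}$, where $q=x^2+y^2-1$, and in which all contact points lie on a line $x=\kappa$. Put
\[
\varphi=(x-\kappa)^2-\tfrac14,\qquad \E(\e)=\{q+\e\varphi<0\}.
\]
For small $|\e|$, the set $\E(\e)$ is an ellipse containing the origin, and its area is
\[
\frac{\pi}{\sqrt{1+\e}}\Bigl(1+\frac\e4-\frac{\e\kappa^2}{1+\e}\Bigr)
=\pi\Bigl(1-\bigl(\tfrac14+\kappa^2\bigr)\e+O(\e^2)\Bigr).
\]
The compact set $\partial\C\cap\{\varphi\geq0\}$ contains no contact point, so $|q|$ is bounded away from $0$ on it.

In the case of $\E_+$ we have $q\leq0$ on $\partial\C$. Hence $q+\e\varphi<0$ on $\partial\C$ for small $\e>0$, and $\E(\e)$ is an ellipse of smaller area containing $\C$. In the case of $\E_-$ we have $q\geq0$ on $\partial\C$. Hence $q+\e\varphi>0$ on $\partial\C$ for small $\e<0$, and $\E(\e)$ is an ellipse of larger area contained in $\C$. Both conclusions contradict extremality.
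\end{proof}

\begin{proof}[Proof of Lemma~\ref{sections}]
Take the given point as origin, let $N$ be the gauge of $\C$, and put
\[
L(x)=N(x)-N(-x),\qquad Q(x)=N(x)N(-x).
\]
Since $1-L(x)-Q(x)=(1-N(x))(1+N(-x))$, we have $\C=\{L+Q<1\}$.

In a plane $P$ through $0$, the ellipse $\C\cap P$ has an equation $L_P+Q_P<1$, with $L_P$ a linear form and $Q_P$ a positive definite quadratic form. For $x\in P\setminus\{0\}$, the two roots of $s^2-L_P(x)s-Q_P(x)$ are $N(x)$ and $-N(-x)$. So $L=L_P$ and $Q=Q_P$ on $P$. Any two vectors lie in such a plane. Hence $L$ is linear on $\R^n$, and the continuous function $Q$ satisfies the parallelogram law, so it is a quadratic form. As $Q$ is positive definite, $\C$ is an ellipsoid.
\end{proof}

\end{document}
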